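# The Laface–Ugaglia counterexample via an elliptic sextic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laface and Ugaglia showed that the linear system $\mathbb L_3(9,6,4^8)$ is special, although its general member is not singular along any rational curve. This disproved a conjecture of Ciliberto. Their proof relies on the Harbourne–Hirschowitz conjecture for multiplicities at most four, proved by Mignon, and on two enumerations of $(-1)$-curves. We give a short proof from textbook facts. All the upper bounds on dimensions come from a single specialization, in which the relevant forms become functions with at most one simple pole on an elliptic curve.

## 1. Introduction

We work over $\mathbb C$, and "general" means "in a nonempty Zariski open set". We often use the same letter for a form and its divisor. Write $\mathbb L_n(d,m_1,\dots,m_r)$ for the system of hypersurfaces of degree $d$ in $\mathbb P^n$ with multiplicity at least $m_i$ at the $i$-th of $r$ general points. Exponents denote repetition. The *virtual dimension* of the system is
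$$v=\binom{d+n}{n}-\sum_i\binom{m_i+n-1}{n}-1,$$
and the system is *special* if its dimension exceeds $\max(v,-1)$.

Parts (ii) and (iii) of Ciliberto's conjecture [C], numbered as in [LU], predict the following for a special system:

- (ii) its general member is singular along a rational curve $\Gamma$, the image of a $(-1)$-curve on the blow-up at the points;
- (iii) the component of the base locus containing $\Gamma$ appears multiply in the base scheme.

**Theorem** (Laface–Ugaglia [LU]). *Let $p_0,\dots,p_8\in\mathbb P^3$ be general points and $Q$ the quadric through them. Put $\mathbb L=\mathbb L_3(9,6,4^8)$ and $\mathbb M=\mathbb L_3(7,5,3^8)$.*

1. *We have $\mathbb L=Q+\mathbb M$, and $\mathbb M$ has no fixed component. The system $\mathbb L$ has dimension $4$ and virtual dimension $3$, so it is special.*
2. *The singular locus of a general member of $\mathbb L$ is the fixed curve $C$ cut on $Q$ by $\mathbb M$. This curve is irreducible of geometric genus $2$.*
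3. *The base scheme of $\mathbb L$ is generically reduced along each positive-dimensional irreducible component of the base locus.*

*Hence (ii) and (iii) are both false.*

### Previous work

The difficulty lies in the plane systems
$$\mathbb L_2(6,2^8,1^2),\qquad \mathbb L_2(9,3^8,2^2),\qquad \mathbb L_2(12,4^8,3^2).$$
In [LU] their dimensions are found from Mignon's classification of special plane systems with multiplicities at most $4$ [M1], together with an enumeration of $(-1)$-curves. Rational components of $C$ are then excluded by further uses of [M1], a cohomological argument and a second enumeration.

Other general results supply parts of the theorem.

- Yang [Y] and Dumnicki–Jarnicki [DJ] extended Mignon's classification to multiplicities $7$ and $11$ respectively, with computer assistance.
- Brambilla, Dumitrescu and Postinghel [BDP] determined the special systems in $\mathbb P^3$ with nine points of multiplicity at most $8$, using degenerations and computer calculations.
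- Mignon [M2] studied irreducibility and smoothness of curves of genus at most $4$ on general blow-ups of the plane, using a differential Horace lemma.
- Since $38>12\sqrt{10}$, the emptiness of the third system also follows from the recent proof of Nagata's conjecture [O].

Bocci [B, Example 4.4] interprets the speciality of $\mathbb L$ in terms of special effect varieties. I know of no earlier proof of the whole theorem that avoids general interpolation theorems.

### What is new

The contribution is Section 2. For one configuration of points, built from a nodal sextic $G$ and two cubics $A,B$, we show directly that the three plane systems are
$$\langle G,AB\rangle,\qquad \langle AG\rangle,\qquad 0.$$
The same calculation explains why $C$ has no rational component: it degenerates to the two elliptic curves $A$ and $G$. No interpolation theorem, enumeration of $(-1)$-curves or computer calculation is needed.

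The passage from the plane to $\mathbb P^3$ in Section 3 follows the idea of [LU], namely peeling off $Q$ until only cubic cones remain. We prove it in full. Specializing points onto a curve is a classical technique, used for instance in Hirschowitz's Horace method [Hi], and nine-nodal sextics go back to Halphen [Hal].

## 2. The plane systems

Given distinct points $q_1,\dots,q_8,a,b\in\mathbb P^2$, let $V_k$ be the vector space of forms of degree $3k+3$ vanishing to order at least $k+1$ at each $q_i$, and to order at least $k$ at $a$ and $b$.

**Proposition.** *For general points, $V_0,V_1,V_2,V_3$ have dimensions $2,2,1,0$. The nonic $N$ defined by $V_2$ is irreducible of geometric genus $2$, and has multiplicity exactly $2$ at $a$ and $b$.*

*Proof.* Counting conditions gives the lower bounds $10-8=2$, $28-24-2=2$ and $55-48-6=1$. By semicontinuity, the dimensions need only be checked for one configuration.

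**Step 1. The configuration.** Embed an elliptic curve $E$ in $\mathbb P^5$ with degree $6$, and project it generically to the plane. This gives a birational map onto a sextic $G$ with only nodes [Har, IV.3.5 and IV.3.10]. By the genus formula there are nine nodes. Call them $q_1,\dots,q_8,b$. On $E$, let $\Delta$ be the sum of the sixteen points over the $q_i$, and $\beta$ the sum of the two points over $b$.

Restriction embeds $V_0$ in $H^0(E,\mathcal O_E(3)(-\Delta))$. This line bundle has degree $2$, so both spaces have dimension $2$, and they define a double cover $E\to\mathbb P^1$. A general cubic $A\in V_0$ therefore cuts on $E$ a divisor
$$\operatorname{div}_E A=\Delta+a+a',$$
where $a,a'$ are distinct smooth points of $G$. This defines our tenth point $a$. Note that $A$ meets $G$ transversally at $a$ and does not pass through $b$.

Let $B$ be a cubic through all nine nodes. By degree,
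$$\operatorname{div}_E B=\Delta+\beta .$$
In particular $B(a)\ne0$ and $V_0=\langle A,B\rangle$.

**Step 2. The dimensions.** Let $F\in V_k$ with $k\ge1$. On $E$ it vanishes along $(k+1)\Delta+k\beta+ka$. So the rational function $F/(AB^k)$ on $E$ is either zero or has divisor at least
$$(k-1)a-a'.$$
A function on an elliptic curve with at most one simple pole is constant. For $k\ge2$ our function also vanishes at $a$, so it is zero. This settles all three cases.

- If $k=1$, then $G$ divides the sextic $F-\lambda AB$ for some constant $\lambda$. Hence $V_1=\langle G,AB\rangle$.
- If $k=2$, then $F=GR$, where $R\in V_0$ vanishes at $a$. Hence $V_2=\langle AG\rangle$.
- If $k=3$, then $F=GR$, where $R\in V_1$ is singular at $a$. But $G$ and $AB$ have independent differentials at $a$. Hence $V_3=0$.

**Step 3. The cubic $A$ is smooth.** Suppose that the pencil $V_0$ has a fixed part, of degree $e\in\{1,2\}$. Bézout's theorem with $G$ shows that the fixed part contains at most $3e$ of the $q_i$. The others are base points of the moving part, so $8-3e\le(3-e)^2$. This is false for both values of $e$.

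So two members of the pencil meet in nine points counted with multiplicity, at least eight of them distinct. They have no common singular point, since it would count at least four times. By Bertini's theorem, the general member $A$ is smooth.

**Step 4. The general nonic.** Let $u_0$ be the configuration of Step 1. There $AG$ has multiplicity exactly $3$ at each $q_i$ and exactly $2$ at $a$ and $b$. For $u$ in a Zariski neighbourhood of $u_0$, the space $V_2$ stays one-dimensional, so its nonic $N_u$ varies algebraically and keeps these multiplicities. The strict transforms $\widetilde N_u$ on the blow-ups at the ten points thus form a flat proper family.

The special fibre $\widetilde A+\widetilde G$ consists of two smooth elliptic curves with intersection number $18-16-1=1$. Its only singularity is therefore one node. By the Morse lemma with parameters, the family has an analytic equation $\xi\eta=\varepsilon(u)$ near this node. For $u$ close to $u_0$ there are two possibilities:

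- $\varepsilon(u)\neq0$. The node is smoothed, and $\widetilde N_u$ is a smooth connected curve of genus $2$.
- $\varepsilon(u)=0$. The node persists, and $\widetilde N_u$ is again a union of two elliptic curves, in the classes of $\widetilde A$ and $\widetilde G$.

In the second case there is an irreducible sextic singular at $q_1,\dots,q_8,b$. This is impossible for nine general points. Indeed, such a sextic would cut the divisor $2(q_1+\dots+q_8+b)$ on the smooth cubic through them, so their sum would be $2$-torsion in its group law.

Hence the first case occurs. Smoothness is a Zariski open condition, so $\widetilde N_u$ is smooth and connected of genus $2$ for general $u$. $\square$

## 3. Proof of the Theorem

Nine general points lie on a unique quadric, which is smooth, and all smooth quadrics with a marked point are projectively equivalent. So in coordinates $(x:y:z:w)$ we may assume
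$$Q=zw-xy,\qquad p_0=(0:0:0:1),$$
with $p_1,\dots,p_8$ general on $Q$. Projection from $p_0$ identifies $Q\cap\{z\ne0\}$ with $\mathbb P^2\cap\{z\neq0\}$. The rest of $Q$ consists of the two lines through $p_0$ lying over
$$a=(1:0:0),\qquad b=(0:1:0).$$
Let $q_i$ be the image of $p_i$. The $q_i$ are general, and all pairs of distinct points in the plane are projectively equivalent, so the Proposition applies to $q_1,\dots,q_8,a,b$.

**The dimension.** Let $W_k$ be the space of forms of degree $2k+3$ vanishing to order at least $k+3$ at $p_0$ and at least $k+1$ at $p_1,\dots,p_8$. Thus $W_3$ defines $\mathbb L$, $W_2$ defines $\mathbb M$, and $W_0=V_0$ consists of cubic cones.

The condition at $p_0$ says that $F\in W_k$ has the form $\sum_{j=0}^k f_j(x,y,z)\,w^j$. Put
$$\rho(F)=z^kF(x,y,z,xy/z)=\sum_{j=0}^k f_j\,(xy)^jz^{k-j}.$$
This form has degree $3k+3$ and order at least $k+1$ at each $q_i$. It has order at least $k$ at $a$ and $b$, because $xy$ and $z$ vanish there. Also $\rho(F)=0$ exactly when $Q$ divides $F$. Since $Q$ is smooth, for $k\geq1$ we get exact sequences
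$$0\longrightarrow W_{k-1}\xrightarrow{\ \cdot Q\ }W_k\xrightarrow{\ \rho\ }V_k .$$
The Proposition now gives $W_3=QW_2$ and $\dim W_2\le2+2+1=5$. Counting conditions gives $\dim W_2\ge120-35-80=5$. So $\dim W_2=5$, and $\rho:W_2\to V_2$ is onto. Hence $\mathbb L=Q+\mathbb M$ has dimension $4$, while its virtual dimension is $220-56-160-1=3$.

**The base locus.** Let $s,t$ be a basis of $V_0$. The pencil of cubics through eight general points has nine distinct base points. So, away from $p_0$, the cones $s=0$ and $t=0$ meet transversally along a union $\Lambda$ of nine lines.

Since $Q^2s,Q^2t\in W_2$, the base scheme of $\mathbb M$ outside $Q$ is a subscheme of the reduced curve $\Lambda$. Since $\rho(W_2)\ne0$, the quadric $Q$ is not a fixed component of $\mathbb M$. This proves parts 1 and 3.

**The singular locus.** Let $F\in W_2$ be general. By Bertini's theorem it is smooth outside $Q\cup\Lambda$. At a point of $\Lambda\setminus Q$, the forms $Q^2s$ and $Q^2t$ have independent differentials, so being singular there imposes at least two conditions on $W_2$. As $\Lambda$ is a curve, the general $F$ is singular at no such point.

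Thus $QF$ is smooth outside $Q$. Along $Q$ we have $d(QF)=F\,dQ$, so
$$\operatorname{Sing}(QF)=\{Q=F=0\}=C .$$
This curve does not depend on $F$, because $W_2/QW_1\cong V_2$ is one-dimensional.

In the chart $z\neq0$, projection identifies $C$ with the nonic $N=\{\rho(F)=0\}$. Moreover, $C$ contains neither of the two lines of $Q\cap\{z=0\}$. For if $F$ vanished on the line over $a$, then every $f_j$ would vanish at $a$, and
$$\rho(F)=f_0z^2+f_1xyz+f_2x^2y^2$$
would have multiplicity at least $3$ there, contrary to the Proposition. The same holds for $b$.

So $C$ is irreducible and birational to $N$, and has geometric genus $2$. This proves part 2. $\square$
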